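\documentclass[a4paper,USenglish]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathfrak{A}}
\newcommand{\baut}{\mathfrak{B}}
\newcommand{\uaut}{\mathfrak{U}}
\newcommand{\ttrue}{\texttt{tt}}
\newcommand{\dia}[1]{\langle #1 \rangle}
\newcommand{\nxt}{\mathbf{X}}
\newcommand{\st}{\mathit{st}}
\newcommand{\um}{\mathit{um}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\img}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\run}[1]{\xrightarrow{#1}}
\newcommand{\frun}[1]{\xrightarrow{#1}_F}
\newcommand{\bigo}{\mathcal{O}}

\begin{document}

\title{The Succinctness of\\ Visibly Linear Dynamic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Weinert and Zimmermann proved that Visibly Linear Dynamic Logic (VLDL) defines
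exactly the $\omega$-visibly pushdown languages. Their translation from automata
to formulas is exponential, and they asked whether it has to be. We show that
the optimal blowup is quadratic. Every B\"uchi visibly pushdown automaton with
$n$ states is equivalent to a formula of size $\bigo(n^2)$ without tests, and
size $\Omega(n^2)$ is necessary, even with tests and for automata that never use
their stack.

We also prove that polynomial size requires linear nesting depth, and that it
can be achieved without sharing subformulas. Finally, we answer two further
questions of Weinert and Zimmermann: tests can be removed at singly-exponential
cost, and an exponential cost is unavoidable already for LTL formulas.
\end{abstract}

\section{Introduction}

Linear Dynamic Logic (LDL)~\cite{vardi11} attaches regular languages of finite
words to the temporal operators of Linear Temporal Logic (LTL), and thereby
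reaches all $\omega$-regular properties. Visibly Linear Dynamic Logic (VLDL),
due to Weinert and Zimmermann~\cite{wz}, does the same with visibly pushdown
automata~\cite{alur04}. These automata, called guards, can follow the calls and
returns of a recursive program. The main theorem of~\cite{wz} states that VLDL
and B\"uchi visibly pushdown automata (BVPAs) are equally expressive.

Both translations behind this theorem are exponential. From logic to automata,
this is shown in~\cite{wz} to be necessary. The other direction is left open
there. Its difficulty is that a guard only ever reads a finite infix, while a
B\"uchi automaton asks for a single infinite run. If the automaton is
deterministic, the finite pieces seen by different guards belong to the same run.
Accordingly, the known translation begins by determinizing. We show that this
step can be dropped, and we determine the cost of the translation up to a
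constant factor.

\subsection{Our contributions}

Firstly, we translate BVPAs with $n$ states into VLDL formulas of size
$\bigo(n^2)$ whose guards contain no tests. The formula thins out an infinite set
of positions in $n$ rounds, one for each state. Each round either finds loops on
that state that can be chained forever, or discards the positions at which such a
loop starts.

Secondly, we prove a matching lower bound of $n^2/30$. It holds over three
letters, for formulas with arbitrary tests, and for automata without a stack in
which every state is accepting. Here, as explained in
Section~\ref{sec:prelim}, every temporal subformula pays for its own guard.
The same method shows that formulas of polynomial size need depth $\Omega(n)$,
which our translation attains, and that formulas of constant depth need size
$2^{\Omega(n)}$. So the exponential blowup in~\cite{wz} is inherent in the normal
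form of depth three obtained there.

Thirdly, the size of a formula counts equal subformulas once, and our quadratic
translation relies on this. We give a second translation that stays polynomial
when the formula is written out as a tree.

Finally, we consider tests. They are removed in~\cite{wz} at doubly-exponential
cost. That paper asks whether this can be improved, and whether LTL has a
polynomial translation into test-free VLDL. We reduce the cost to a single
exponential and answer the second question negatively.

\subsection{Related Work}

The translation in~\cite{wz} uses the deterministic stair automata of L\"oding,
Madhusudan, and Serre~\cite{loeding04}. We know of no subexponential translation.
Later work on VLDL by Weinert~\cite{weinert17} concerns the opposite direction.
Without calls and returns, VLDL is essentially the extended temporal logic with
finite acceptance of Vardi and Wolper~\cite{vardi94}, and our bounds appear to be
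new in this case as well.

The closest upper bound is the quadratic translation of B\"uchi automata into
weak alternating automata by Kupferman and Vardi~\cite{kv01}. A component of a
weak automaton can assert that an infinite path exists. VLDL has no such
operator, and our lower bounds are proved for exactly this property. A lower
bound of order $n\log n$ can be derived from the cost of complementing B\"uchi
automata~\cite{michel88} and the removal of alternation~\cite{mh84}.

Several of our tools come from elsewhere. Splitting runs at positions where the
stack can be forgotten is standard~\cite{alur04,loeding04}, and our thinning is
in the spirit of B\"uchi's use of Ramsey's theorem~\cite{buchi62}. Saturating
words until an automaton can learn nothing more goes back to
Sipser~\cite{sipser80}. Idempotents and their recurrent states also drive a
recent lower bound for two-way automata~\cite{openai26}, and subgroups of small
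index are used in lower bounds for symmetric circuits~\cite{dw20}. The markers in
Section~\ref{sec:length} follow Krieger's marker lemma~\cite{krieger82} and string
synchronizing sets~\cite{kk19}. The alternating words in Section~\ref{sec:tests}
are modeled on the equations of Place and Zeitoun for guarded unary temporal
logics~\cite{pz23}.

\section{Preliminaries}
\label{sec:prelim}

We fix a finite set $P$ of atomic propositions and a partition of $\Sigma=2^P$
into calls, returns, and local actions. Calls and returns in a word are matched
like brackets, and either may remain unmatched. For $\alpha\in\Sigma^\omega$, we
write $\alpha[i,j)$ for $\alpha_i\cdots\alpha_{j-1}$.

\paragraph{Visibly Pushdown Automata}
A visibly pushdown automaton (VPA) is a nondeterministic pushdown automaton with
states $Q$, initial states $I$, and final states $F$. It pushes one symbol on each
call and pops one on each return. It reads the stack only on returns and leaves
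it unchanged on local actions. Runs start with the empty stack $\bot$, and a
return on the empty stack reads $\bot$ without removing it. A finite word is
accepted if some run from $I$ ends in $F$. A BVPA instead accepts an infinite
word if some run from $I$ visits $F$ infinitely often.

We write $p\run{w}q$ if some run on $w$ leads from $(p,\bot)$ to the state $q$.
We write $p\frun{w}q$ if such a run visits $F$ after its first configuration. In
the latter case $w$ is nonempty.

\paragraph{Visibly Linear Dynamic Logic}
Formulas are built from atomic propositions by Boolean connectives and the
temporal operators $\dia{\baut}\chi$ and $[\baut]\chi$. The guard $\baut$ is a VPA
whose states may carry previously built formulas, called tests. We have
$(\alpha,i)\models\dia{\baut}\chi$ if, for some $j\ge i$, the guard has an
accepting run on $\alpha[i,j)$ such that $(\alpha,j)\models\chi$ and each test on
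the run holds at the position where its state is visited. The formula
$[\baut]\chi$ means $\neg\dia{\baut}\neg\chi$. A word satisfies a formula if the
formula holds at position~$0$. A formula is \emph{test-free} if none of its guards
has a test.

\paragraph{Measures}
Tests count as subformulas. The \emph{size} $|\varphi|$ is the number of distinct
subformulas of $\varphi$ plus the number of states of its guards,
as in~\cite{wz,weinert17}. A guard is counted once for each temporal subformula
that it guards. This convention matters only for the quadratic lower bound.
The \emph{depth} of $\varphi$ is the nesting depth of its temporal operators,
including nesting through tests. Its \emph{length} is the size of its syntax
tree, where each occurrence of a guard is written out with all states, stack
symbols, transitions, and tests.

\section{VLDL Captures $\boldsymbol{\omega}$-VPL with Quadratic Blowup}
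\label{sec:main}

In this section we prove our main result.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item Every BVPA with $n$ states is equivalent to a test-free VLDL formula of
size $\bigo(n^2)$ and depth at most $2n+2$, which can be constructed in
polynomial time.
\item Let there be at least three local actions. For every $n\ge30$ there is a
BVPA $\aut_n$ with $n$ states such that every equivalent VLDL formula has size at
least $n^2/30$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:upper} contains the translation and Section~\ref{sec:lower} the
lower bound.

\subsection{From BVPAs to VLDL}
\label{sec:upper}

Fix a BVPA $\aut$ with $Q=\set{1,\dots,n}$ and a word $\alpha$. A position $i$ is a
\emph{cut} if no call before $i$ has its matching return at or after $i$.
Position $0$ is a cut. If $i$ is a cut, then the next cut is $i+1$, unless
$\alpha_i$ is a matched call. In that case it is the position after the matching
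return. So there are infinitely many cuts.

At a cut, the stack is either empty or consists of symbols pushed by unmatched
calls. In the second case every later return is matched by a call at or after the
cut, so the present stack is never read. Hence, replacing the stack by $\bot$ at a
cut does not change the possible sequences of later states. We may therefore
split runs at cuts, and glue runs together at cuts, using only the relations
$\run{}$ and $\frun{}$.

Being a cut depends on the past. Nevertheless, a formula can move from one cut to
the later ones. Let $\st:=\neg\dia{\mathfrak R}\ttrue$, where $\mathfrak R$ accepts
upon reading a return on the empty stack. As in~\cite{wz}, this formula says that
the current suffix has no unmatched return. For a VPA $\baut$, let $\baut^0$ accept
those words of $L(\baut)$ that end with the empty stack. It needs twice as many
states: a flag records whether the stack is empty, and is saved with each push.
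We define
\[
 \Diamond_\baut\,\chi:=\dia{\baut^0}\chi\ \lor\ \dia{\baut}(\st\land\chi)\enspace.
\]

\begin{lemma}
\label{lem:cuts}
Let $i$ be a cut. Then $(\alpha,i)\models\Diamond_\baut\,\chi$ if and only if there
is a cut $j\ge i$ with $\alpha[i,j)\in L(\baut)$ and $(\alpha,j)\models\chi$.
\end{lemma}

\begin{proof}
It suffices to show that $j\ge i$ is a cut if and only if $\alpha[i,j)$ has no
pending call or $\st$ holds at $j$. If there is no pending call, then $j$ is a cut
because $i$ is one. If $\st$ holds at $j$, then no return from $j$ onwards matches
an earlier call. Conversely, suppose that there is a pending call and $\st$ fails
at $j$. The first unmatched return of the suffix then matches the last pending
call, so $j$ is not a cut.
\qed
\end{proof}

We now describe the thinning. Given a set $D_0$ of cuts, we define the following
sets of cuts for $q=1,\dots,n$:
\begin{align*}
 E_q&:=\set{i\mid q\frun{\alpha[i,j)}q\text{ for some }j\in D_{q-1}\text{ with }j>i},\\
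 G_q&:=\set{i\mid j\in E_q\text{ for all }j\in D_{q-1}\text{ with }j\ge i},\\
 D_q&:=\set{i\in D_{q-1}\mid i\notin E_q\text{ or }i\in G_q}.
\end{align*}
A \emph{witness} is a pair $(q,i)$ such that $i\in D_{q-1}\cap G_q$ and
$q_I\run{\alpha[0,i)}q$ for some $q_I\in I$.

\begin{lemma}
\label{lem:thinning}
If there is a witness, then $\aut$ accepts $\alpha$. If $\aut$ accepts $\alpha$ and
$D_0$ is infinite, then there are infinitely many witnesses.
\end{lemma}

\begin{proof}
Let $(q,i_0)$ be a witness. Every element of $D_{q-1}$ from $i_0$ onwards lies in
$E_q$. So there are $i_0<i_1<\cdots$ in $D_{q-1}$ with
$q\frun{\alpha[i_k,i_{k+1})}q$ for all $k$. Gluing yields an accepting run.

Now let $D_0$ be infinite. We claim that every $D_q$ is infinite. Assume that
$D_{q-1}$ is. If $D_{q-1}\setminus E_q$ is infinite, we are done. Otherwise, $G_q$
contains all sufficiently large cuts, and $D_q$ contains almost all of $D_{q-1}$.

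An accepting run therefore is in the same state $q$ at infinitely many positions
of $D_n$. Let $i$ be any of them, and choose a later one $j$ such that the run
visits $F$ in between. As $j\in D_n\subseteq D_{q-1}$, we have $i\in E_q$. As
$i\in D_n\subseteq D_q$, this forces $i\in G_q$. So $(q,i)$ is a witness.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}.1]
Let $\baut_q$ accept $\set{w\mid q\frun{w}q}$, using $2n$ states. Let
$\mathfrak I_q$ be $\aut$ with $q$ as its only final state, and let $\uaut$ be a
one-state VPA accepting all finite words. We put $\varphi^D_0:=\ttrue$ and
\begin{align*}
 \varphi^E_q&:=\Diamond_{\baut_q}\,\varphi^D_{q-1},&
 \varphi^G_q&:=\neg\Diamond_{\uaut}(\varphi^D_{q-1}\land\neg\varphi^E_q),\\
 \varphi^D_q&:=\varphi^D_{q-1}\land(\neg\varphi^E_q\lor\varphi^G_q),&
 \varphi_\aut&:=\bigvee\nolimits_{q\in Q}
   \Diamond_{\mathfrak I_q}(\varphi^D_{q-1}\land\varphi^G_q).
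\end{align*}
Let $D_0$ be the set of all cuts. By Lemma~\ref{lem:cuts} and induction, a cut
satisfies $\varphi^E_q$, $\varphi^G_q$, or $\varphi^D_q$ if and only if it lies in
$E_q$, $G_q$, or $D_q$, respectively. Thus $\varphi_\aut$ states that a witness
exists, and Lemma~\ref{lem:thinning} shows that it is equivalent to $\aut$. There
are $\bigo(n)$ subformulas, and each guard has at most $4n$ states and no tests.
Finally, $\varphi^G_q$ and $\varphi^D_q$ have depth $2q+1$ for $q\geq1$.
\qed
\end{proof}

\subsection{A Matching Lower Bound}
\label{sec:lower}

Let $\Sigma_0$ consist of three local actions, and let $[n]=\set{1,\dots,n}$. We
assign maps $\mu(a)\colon[n]\to[n]$ to the letters $a\in\Sigma_0$: an $n$-cycle, a
transposition of two of its adjacent points, and a map whose image has $n-1$
points. These generate all maps on $[n]$. We extend $\mu$ to words by
$\mu(uv)=\mu(u)\circ\mu(v)$.

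The automaton $\aut_n$ has the states $[n]$, all of them final, and the initial
state $1$. It has an $a$-transition from $\mu(a)(q)$ to $q$ for all $a\in\Sigma_0$
and $q\in[n]$. By K\"onig's lemma, it accepts $\alpha\in\Sigma_0^\omega$ if and only
if $1\in\img\mu(u)$ for every prefix $u$ of $\alpha$.

The idea is to make the subformulas of a given formula constant, from the inside
out, by restricting the set of words. The restricted set will still simulate
$\aut_m$ for some $m\le n$. We show that a guard of subquadratic size lowers $m$
by a constant, and that any number of consecutive guards with fewer than $m$ states
together lower it by one. Hence, linearly many guards of linear size are needed.

We use the following classical facts about a set $X$ with $m\ge9$ points.
\begin{description}
\item[(F1)] If $1\le r\le m/4$, then every subgroup of $\Sym(X)$ of index less
than $\binom mr$ contains $\Alt(X\setminus V)$ for some $V\subseteq X$ with $|V|<r$
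(Jordan and Liebeck, see~\cite[Theorem~5.2B]{dm96}). Here, permutations of
$X\setminus V$ fix $V$ pointwise.
\item[(F2)] $\Alt(X)$ has no proper subgroup of index less than $m$.
\item[(F3)] Every non-bijective map $X\to X$ is a product of idempotent maps whose
images have $m-1$ points~\cite{howie66}.
\end{description}

\paragraph{Systems}
Let $1\in X\subseteq[n]$ and $|X|\ge2$. A \emph{system} on $X$ is a set
$T\subseteq\Sigma_0^+$, closed under concatenation, such that
$\img\mu(u)\subseteq X$ for all $u\in T$ and every map $X\to X$ equals
$\nu(u):=\mu(u)|_X$ for some $u\in T$. Its \emph{order} is $|X|$.

The set $T^\omega$ contains both accepted and rejected words. Indeed, $u^\omega$ is
accepted if $\nu(u)=\id$, and rejected if $\nu(u)$ is constant with a value other
than~$1$. We obtain smaller systems as follows.

\begin{lemma}
\label{lem:subsystem}
Let $T$ be a system on $X$, let $T'\subseteq T$ be closed under concatenation, and
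let $1\in Y\subseteq X$ with $|Y|\ge2$. If every map $Y\to Y$ has an extension
$X\to Y$ in $\nu(T')$, then $T'$ contains a system on $Y$.
\end{lemma}

\begin{proof}
Take $\set{u\in T'\mid\img\mu(u)\subseteq Y}$. If $\nu(u),\nu(v)\colon X\to Y$ extend
$f$ and $\id_Y$, respectively, then $uv$ lies in this set and $\mu(uv)|_Y=f$.
\qed
\end{proof}

\paragraph{Types}
We only consider words of local actions, on which guards do not use their stack.
We also replace each $[\baut]\chi$ by $\neg\dia{\baut}\neg\chi$, which changes
neither the guards nor the depth. For $\theta=\dia{\baut}\chi$ and a state $p$ of
$\baut$, let $\theta_p$ result from making $p$ the only initial state. A finite set
$\Phi\supseteq P$ of formulas is \emph{closed} if it is closed under subformulas
and under passing from $\theta$ to $\theta_p$. The \emph{type} of an infinite word
is the set of formulas in $\Phi$ that it satisfies. We call $\Phi$ \emph{constant}
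on a set of words if they all have the same type.

The formula $\theta_p$ holds for $a\beta$ if and only if the test of $p$ holds and,
in addition, $p$ is final and $\chi$ holds, or $\beta\models\theta_{p'}$ for an
$a$-successor $p'$ of $p$. By induction, the type of $u\beta$ is thus determined by
$u$ and the type of $\beta$.

We say that $\theta=\dia{\baut}\chi$ is \emph{over} $\Phi$ if $\chi$ and the tests of
$\baut$ are Boolean combinations of formulas in $\Phi$. For a finite set $\Theta$ of
such formulas, let $\Phi[\Theta]$ be the least closed set containing
$\Phi\cup\Theta$. It is constant wherever $\Phi$ and all $\theta_p$ with
$\theta\in\Theta$ are.

Let $S$ be the disjoint union of the state sets of the guards of $\Theta$, together
with a new element $\top$. Fix a type $\tau$ with respect to $\Phi$ and a word
$\beta$ of this type. For a nonempty word $u$, the relation
$h(u)\subseteq S\times S$ consists of $(\top,\top)$ and of
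\begin{itemize}
\item all $(p,q)$ such that a guard has a run on $u$ from $p$ to $q$ whose tests
hold at the positions $0,\dots,|u|-1$ of $u\beta$, and
\item all $(p,\top)$ such that $u\beta\models\theta_p$ is witnessed by a run that
ends before position $|u|$, where $p$ belongs to the guard of $\theta$.
\end{itemize}
This relation depends on $\tau$, but not on $\beta$. Composing relations from left
to right, we have $h(uv)=h(u)h(v)$ whenever $v\beta$ has type $\tau$. Let
$\acc(u):=\set{p\mid(p,\top)\in h(u)}$. If all words $u_iu_{i+1}\cdots$ have type
$\tau$, then
\begin{equation}
\label{eq:acc}
 u_1u_2\cdots\models\theta_p\quad\text{if and only if}\quad
 p\in\acc(u_1\cdots u_k)\text{ for some }k\enspace.
\end{equation}

For an idempotent relation $E$ on $S$, we call $x$ \emph{recurrent} if $(x,x)\in E$.
Every $(p,q)\in E$ passes through a recurrent element, i.e., $(p,x),(x,q)\in E$ for
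some recurrent $x$. To see this, write $E=E^{|S|+1}$ and take an element that
repeats on a path from $p$ to $q$.

\begin{lemma}
\label{lem:loops}
Let $W$ be a subset of a system that is closed under concatenation. Assume that $h$
is multiplicative on $W$, that $\nu(W)$ is a group of permutations, and that each
guard of $\Theta$ has at most $s$ states. Then there is $e\in W$ such that
$\nu(e)=\id$, the relation $E:=h(e)$ is idempotent, and
\[
 H:=\set{(h(eue),\nu(u))\mid u\in W}
\]
is a group with identity $(E,\id)$. For each recurrent $x$, the set
$H_x:=\set{(R,\pi)\in H\mid(x,x)\in R}$ is a subgroup of index at most $s$.
\end{lemma}

\begin{proof}
The pairs $(h(u),\nu(u))$ with $u\in W$ form a finite semigroup $M$. Let $e$ be
mapped to an idempotent $\epsilon$ of its minimal ideal. Then $\nu(e)=\id$, and
$H=\epsilon M\epsilon$ is a group. The set $H_x$ is nonempty and closed under
products, hence a subgroup.

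Write $R_g$ for the first component of $g\in H$. Since
$(x,x)\in E=R_gR_{g^{-1}}$, there is some $y_g$ with $(x,y_g)\in R_g$ and
$(y_g,x)\in R_{g^{-1}}$. Either $x=y_g=\top$, or $x$ and $y_g$ belong to the same
guard. So $y_g$ takes at most $s$ values. If $y_g=y_{g'}$, then
$g(g')^{-1}\in H_x$, which bounds the index.
\qed
\end{proof}

We first treat guards that are too small to follow even one point of $X$.

\begin{lemma}
\label{lem:small}
Let $T$ be a system of order $m\ge9$ such that $\Phi$ is constant on $T^\omega$. Let
$\Phi_0=\Phi$ and $\Phi_i=\Phi_{i-1}[\set{\theta^i}]$ for $i=1,\dots,k$, where
$\theta^i$ is over $\Phi_{i-1}$ and its guard has fewer than $m$ states. Then $T$
contains a system $T'$ of order $m-1$ such that $\Phi_k$ is constant on
$(T')^\omega$.
\end{lemma}

\begin{proof}
Let $T$ be a system on $X$. Choose distinct $a,b\in X$ with $b\ne1$, and let $\zeta$
map $b$ to $a$ and fix all other points. By induction on $i$, we find a set
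$W\subseteq T$, closed under concatenation, and a word $z\in T$ such that
$\nu(W)=\Alt(X)$, $\nu(z)=\zeta$, and $\Phi_i$ is constant on $(Wz)^\omega$. For
$i=0$, take all words of $T$ that induce even permutations, and any suitable $z$.

Let $W$ and $z$ be given for $\Phi_{i-1}$. Define $h$ from $\theta^i$ and the type of
the words in $(Wz)^\omega$. Prefixing such a word with an element of $W\cup Wz$
yields another one. So $h$ is multiplicative on $(W\cup Wz)^+$. Apply
Lemma~\ref{lem:loops} to $W$, and let $K$ be the intersection of all $H_x$. We form
this intersection one subgroup at a time. Each step has index less than $m$, so by
(F2) the projection to the second component remains all of $\Alt(X)$.

Let $(R,\pi)\in K$. Every pair of $E$ passes through a recurrent $x$, and
$(x,x)\in R$. Hence $E\subseteq ERE=R$. Likewise, $E\subseteq R'$ for the inverse
$(R',\pi^{-1})$. This gives $R=RE\subseteq RR'=E$, so $R=E$.

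Thus $W':=\set{u\in W\mid h(u)=E}$ is closed under concatenation and satisfies
$\nu(W')=\Alt(X)$. Put $z':=ez$. Then $\nu(z')=\zeta$ and $W'z'\subseteq Wz$, and
$h(uz')=E\,h(ez)$ does not depend on $u\in W'$. By~\eqref{eq:acc}, $\Phi_i$ is
constant on $(W'z')^\omega$. This completes the induction.

It remains to find a system on $Y:=X\setminus\set b$ inside $(Wz)^+$, for the final
$W$ and $z$. Extend a given map $Y\to Y$ to some $f\colon X\to Y$. By (F3) and the
$2$-transitivity of $\Alt(X)$, the map $f$ is a product of maps $\pi\zeta\pi^{-1}$
with $\pi$ even. So $f\circ\zeta$ is a product of maps $\pi\zeta$ with $\pi$ even,
and lies in $\nu((Wz)^+)$. It maps $X$ into $Y$ and agrees with $f$ on $Y$. Now apply
Lemma~\ref{lem:subsystem}.
\qed
\end{proof}

Larger guards can follow a few points. We duplicate each point until one of its
copies escapes the guard, and then keep that copy alive.

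\begin{lemma}
\label{lem:large}
Let $T$ be a system of order $m\ge9$ such that $\Phi$ is constant on $T^\omega$, and
let $1\le r\le m/4$. Let $\Theta$ be a finite set of formulas over $\Phi$, each of
whose guards has fewer than $\binom mr$ states. Then $T$ contains a system $T'$ of
order $m-3r$ such that $\Phi[\Theta]$ is constant on $(T')^\omega$.
\end{lemma}

\begin{proof}
Let $T$ be a system on $X$, and define $h$ from $\Theta$ and the type of the words in
$T^\omega$. It is multiplicative on $T$. Apply Lemma~\ref{lem:loops} to the words of
$T$ that induce permutations, obtaining $e$ and $E$. Let
\[
 Z:=\set{eze\mid z\in T,\ |\img\nu(z)|\ge m-r}\enspace.
\]
By (F3), $\nu(Z^+)$ contains all maps $X\to X$. By (F1), each recurrent $x$ has a set
$V_x\subseteq X$ with $|V_x|<r$ and the following property. For every
$\pi\in\Alt(X\setminus V_x)$ there is a word $\ell(x,\pi)\in Z$ with
$\nu(\ell(x,\pi))=\pi$ and $(x,x)\in h(\ell(x,\pi))$.

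Put $k:=m-3r$. Choose $Y=\set{a_1,\dots,a_k}\subseteq X$ containing $1$, and
$J\subseteq X\setminus Y$ with $|J|=r$. Let $d_i\in Z$ be such that $\nu(d_i)$ maps
$J$ to $a_i$ and fixes all other points. Let $d:=d_1\cdots d_k$, and let $N$ be the
set of all $v\in Z^+$ such that $\nu(v)$ fixes $Y$ pointwise. Note that $d\in N$.

\medskip\noindent\emph{Claim.} If $v\in Z^+$ and $p\in\acc(dv)$, then $p\in\acc(v')$
for some $v'\in N$.

\medskip
Write $dv=y_1\cdots y_t$ with $y_j\in Z$, where $y_j=d_j$ for $j\le k$. Let
$f_j:=\nu(y_j)$. Since $h(y_j)=E\,h(y_j)\,E$, there are recurrent $x_0,\dots,x_t$ with
$(p,x_0)\in E$, $(x_{j-1},x_j)\in h(y_j)$, and $x_t=\top$. Write $V_j$ for $V_{x_j}$.
For any choice of $\pi_j\in\Alt(X\setminus V_j)$, the word
\[
 v'':=\ell(x_0,\pi_0)\,y_1\,\ell(x_1,\pi_1)\,y_2\cdots\ell(x_{t-1},\pi_{t-1})\,y_t
\]
lies in $Z^+$ and satisfies $p\in\acc(v'')$. We choose the $\pi_j$ in turn, together
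with injections $\sigma_j\colon Y\to X$. The map $\sigma_0$ is the inclusion, and we
maintain that
\begin{enumerate}
\item[(a)] $\pi_{j-1}\circ f_j\circ\sigma_j=\sigma_{j-1}$ if $j\geq1$, and
\item[(b)] if $\sigma_j(a_i)\in V_j$, then $i>j$ and $\sigma_j(a_i)=a_i$.
\end{enumerate}

Let $\sigma_j$ be given, where $j<t$. Call $a\in Y$ \emph{pinned} if
$\sigma_j(a)\in V_j$. The set $\img f_{j+1}\setminus(V_j\cup f_{j+1}(V_{j+1}))$ has at
least $m-r-2(r-1)\ge k$ points. Choose distinct points $c_a$ in it for the unpinned
$a$. As $|X\setminus V_j|\ge k+2$, some $\pi_j\in\Alt(X\setminus V_j)$ maps each $c_a$
to $\sigma_j(a)$. For unpinned $a$, let $\sigma_{j+1}(a)$ be a preimage of $c_a$ under
$f_{j+1}$. It lies outside $V_{j+1}$ by the choice of $c_a$.

If $a_i$ is pinned, then $j<i\le k$ by (b). So $y_{j+1}=d_{j+1}$, and $\pi_j$ fixes
$a_i=\sigma_j(a_i)$. If $i>j+1$, put $\sigma_{j+1}(a_i):=a_i$. If $i=j+1$, let
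$\sigma_{j+1}(a_i)$ be a point of $J\setminus V_{j+1}$, which exists as
$|V_{j+1}|<|J|$. In all cases (a) and (b) hold for $j+1$, and (a) implies that
$\sigma_{j+1}$ is injective.

By (a), $\nu(v'')\circ\sigma_t$ is the identity on $Y$. Choose $z\in Z^+$ such that
$\nu(z)$ extends $\sigma_t$. Then $v':=v''z$ lies in $N$, and
$p\in\acc(v'')\subseteq\acc(v')$. This proves the claim.

\medskip
Now pick $w\in N$ such that $\acc(w)$ is maximal under inclusion. Let $v\in Z^+$ and
$p\in\acc(wdv)$, say $(p,p')\in h(w)$ and $p'\in\acc(dv)$. The claim yields $v'\in N$
with $p'\in\acc(v')$, so $p\in\acc(wv')$. Since $wv'\in N$ and
$\acc(wv')\supseteq\acc(w)$, maximality gives $p\in\acc(w)$. Hence
$\acc(wdv)=\acc(w)$ for all $v\in Z^+$.

The set $wdZ^+$ is closed under concatenation. By~\eqref{eq:acc}, $\Phi[\Theta]$ is
therefore constant on $(wdZ^+)^\omega$. If $\nu(v)$ maps $X$ into $Y$, then
$\nu(wdv)=\nu(v)$. So Lemma~\ref{lem:subsystem} provides a system on $Y$ inside
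$wdZ^+$.
\qed
\end{proof}

Let $T_0$ be the set of words over $\Sigma_0$ that begin with the letter inducing the
$n$-cycle. It is a system of order $n$, and the closed set $P$ is constant on
$T_0^\omega$. Starting from $T_0$, we combine Lemmas~\ref{lem:small}
and~\ref{lem:large}.

\begin{proof}[of Theorem~\ref{thm:main}.2]
Suppose that $\varphi$ is equivalent to $\aut_n$ and $|\varphi|<n^2/30$. List its
temporal subformulas such that each comes after its own subformulas. Call one of them
large if its guard has at least $n/2$ states. The number $b$ of large formulas is less
than $n/15$, and they divide the others into at most $b+1$ intervals.

Process the list in order. Apply Lemma~\ref{lem:small} to each interval, and
Lemma~\ref{lem:large} with $r=2$ to each large formula. In total, the order drops by
at most $7b+1<7n/15+1\le n/2$. So the current order $m$ always satisfies
$m\ge n/2\ge15$, and the lemmas do apply: guards in the intervals have fewer than $m$
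states, and all guards have fewer than $n^2/30<\binom m2$ states.

We end with a system $T$ such that $\varphi$ has the same truth value on all of
$T^\omega$. But $T^\omega$ contains accepted and rejected words, a contradiction.
\qed
\end{proof}

\section{Polynomial Size Requires Linear Depth}
\label{sec:depth}

Lemma~\ref{lem:large} does not limit the number of formulas in $\Theta$. So it can
treat all subformulas of the same depth at once.

\begin{theorem}
\label{thm:depth}
Let $n\ge30$, let $1\le d\le n/6$, and let $r=\lfloor n/(6d)\rfloor$. Every VLDL
formula of depth at most $d$ that is equivalent to $\aut_n$ has a guard with at least
$\binom{\lceil n/2\rceil}{r}\ge(3d)^r$ states.
\end{theorem}

\begin{proof}
Suppose that all guards are smaller. Starting from $T_0$, apply Lemma~\ref{lem:large}
to the temporal subformulas of depth $1,2,\dots,d$ in turn. Before each application,
the order is at least $n-3r(d-1)\ge n/2+3r\ge6r$, so the hypotheses hold. We obtain a
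system $T$ such that the formula is constant on $T^\omega$, which is impossible.
Finally, $\binom{\lceil n/2\rceil}{r}\ge(n/(2r))^r\ge(3d)^r$.
\qed
\end{proof}

\begin{corollary}
Formulas for $\aut_n$ of constant depth have size $2^{\Omega(n)}$. For every fixed
integer $c\geq2$, formulas for $\aut_n$ of size $\bigo(n^c)$ have depth $\Omega(n)$.
\end{corollary}

\begin{proof}
The first statement is immediate. If $d\le n/(6(c+1))$, then $c+1\le r\le n/6$, and
some guard has at least $\binom{\lceil n/2\rceil}{c+1}=\Omega(n^{c+1})$ states.
\qed
\end{proof}

Thus the depth in Theorem~\ref{thm:main} is also optimal up to a constant factor,
among all translations of polynomial size.

\section{Sharing of Subformulas is Not Needed}
\label{sec:length}

The formula $\varphi^D_q$ mentions $\varphi^D_{q-1}$ several times, so $\varphi_\aut$
has exponential length. With tests, this can be avoided.

\begin{theorem}
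\label{thm:length}
Every BVPA $\aut$ is equivalent to a VLDL formula whose length is polynomial in the
number of states, stack symbols, and transitions of $\aut$.
\end{theorem}

We call formulas of such a length \emph{short}. The idea is to store the name of a
subformula in the distance to the next marked position, so that a single formula can
stand for all of them.

Let $c_0<c_1<\cdots$ be the cuts of $\alpha$. We call $\alpha[c_k,c_{k+1})$ the $k$-th
\emph{block}, and say that a formula holds at $k$ if it holds at position $c_k$. A
\emph{pattern} is a finite directed multigraph with initial vertices, in which all
edges and some vertices are labeled by formulas. It \emph{leads} from $k$ to $l\ge k$
if it has a path from an initial vertex whose edge labels hold at $k,\dots,l-1$ in this
order, and whose last vertex has a label that holds at $l$.

\begin{lemma}
\label{lem:pattern}
For every pattern there is a guard of polynomial length that, when started at $c_k$,
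accepts exactly at those positions $c_l$ for which the pattern leads from $k$ to $l$.
\end{lemma}

\begin{proof}
Let $\um$ say that the current letter is a call and $\st$ holds at the next position.
It identifies the unmatched calls. An edge with label $\psi$ gets two states, with the
tests $\psi\land\um$ and $\psi\land\neg\um$. A labeled vertex gets a final state
without successors, which tests the label. The states \emph{of} a vertex are its final
state, if any, and the states of its outgoing edges. The states of initial vertices
are initial.

From the state of an edge into $v$, the guard reads one block and enters a state of
$v$. If the block is a local action, a return, or an unmatched call, this takes one
transition. On a matched call, the guard pushes $v$ and enters an auxiliary state.
There it pushes and pops a dummy symbol until it pops $v$.
\qed
\end{proof}

We may thus use patterns as guards. In particular, we can express that $\psi$ holds
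$j$ blocks later, which we write as $\nxt^j\psi$ in this section. There are also short
formulas stating that $p\run{w}q$, or that $p\frun{w}q$, for the current block $w$.
They simulate $\aut$ for one letter if $\um$ holds, and otherwise until the stack is
empty again. Let $m_k\in\set{0,1}^{2n^2}$ list the values of these formulas at $k$.
Patterns with these formulas as edge labels can simulate $\mathfrak I_q$, $\baut_q$,
and $\uaut$ from cut to cut.

\begin{lemma}
\label{lem:marker}
For $N\geq1$ polynomial in $n$, there is a short formula $\mathit{mark}$ such that any
two indices at which it holds are more than $N$ apart. It holds infinitely often
unless $m_0m_1\cdots$ is ultimately periodic with a period of at most $N$.
\end{lemma}

\begin{proof}
The \emph{window} at $k$ is $m_k\cdots m_{k+2N}$. Call it aperiodic if it has no
period of at most $N$. Let $\mathit{mark}$ hold at $k$ if the window at $k+N$ is
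aperiodic and no aperiodic window at $k,\dots,k+2N$ is lexicographically smaller. This
is a Boolean formula of polynomial length in the bits of $m_k,\dots,m_{k+4N}$.

If it held at $k$ and $k'$ with $0<k'-k\le N$, then the windows at $k+N$ and $k'+N$
would be equal, and so have period $k'-k$. If infinitely many windows are aperiodic,
then the least one that occurs infinitely often makes $\mathit{mark}$ true infinitely
often. Otherwise, almost all windows have a least period of at most $N$. Two
consecutive such windows overlap in $2N$ letters. By the theorem of Fine and
Wilf~\cite{fw65}, the overlap, and hence both windows, have the greatest common divisor
of the two least periods as a period. So the least periods agree, and the sequence is
ultimately periodic with that period.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:length}]
Consider the sets $D_q$, $E_q$, $G_q$, and $D_{q-1}\cap G_q$ as predicates on $D_0$.
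Unfold their definitions and push negations inwards. This gives a list
$\psi_1,\dots,\psi_N$ with $N=\bigo(n)$ that contains these predicates and does not
depend on $D_0$. Each $\psi_j$ is either \emph{existential}, i.e., of the form
$\mathit{false}$, $\psi_a\lor\psi_b$, or $\exists_\baut\psi_a$, or \emph{universal},
i.e., of the form $\mathit{true}$, $\psi_a\land\psi_b$, or $\forall_\baut\psi_a$. Here
$a,b<j$, the automaton $\baut$ is $\uaut$ or some $\baut_q$, and the quantifiers range
over the strictly later elements of $D_0$ that are reached by a word of $L(\baut)$.

Apply Lemma~\ref{lem:marker} to this $N$. Call $k$ a \emph{marker} if $\mathit{mark}$
holds at $k$, and let $D_0$ consist of the $c_k$ for all markers $k$. For a marker $k$
and $1\le j\le\min(k,N)$, the index $k-j$ \emph{represents} the value of $\psi_j$ at
$c_k$. As markers are more than $N$ apart, a representative determines $j$ and $k$, and
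the short formula $o_j:=\nxt^j\mathit{mark}$ recognizes $j$.

We define the \emph{successors} of a representative $k-j$. A constant has none. For
$\psi_a\lor\psi_b$ and $\psi_a\land\psi_b$, they are $k-a$ and $k-b$. For
$\exists_\baut\psi_a$ and $\forall_\baut\psi_a$, they are all $l-a$ such that $l>k$ is
a marker and $\alpha[c_k,c_l)\in L(\baut)$. Note that $l-a>k$.

A pattern of polynomial length leads from each representative exactly to its
successors. It first checks $o_j$. In the Boolean case it then skips $j-a$ or $j-b$
blocks. In the quantified case it skips $j$ blocks and starts to simulate $\baut$. It
may stop whenever $o_a$ holds and the simulation can be completed to an accepting one
on exactly $a$ further blocks. For each state of the simulation, this condition is a
short formula.

Let the pattern $\mathcal P_\exists$ lead from existential representatives to their
successors and from universal ones to themselves. Define $\mathcal P_\forall$ dually.
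Put
\[
 \xi_0:=\ttrue\quad\text{and}\quad
 \xi_{t+1}:=\dia{\mathcal P_\exists}[\mathcal P_\forall]\,\xi_t\enspace.
\]
Each of the two operators evaluates one kind of predicate from its successors and
copies the value of the other kind. By induction on $t$, for all $j\le t$, the formula
$\xi_t$ holds at a representative $k-j$ if and only if $\psi_j$ holds at $c_k$. Since
$\xi_t$ occurs only once in $\xi_{t+1}$, the formula $\xi_N$ is short.

For $q\in Q$, let $j$ be the index of $D_{q-1}\cap G_q$ in the list. As above, a pattern
$\mathcal P_q$ leads from $0$ to all $k-j$ such that $k\ge j$ is a marker and
$\alpha[0,c_k)\in L(\mathfrak I_q)$. By Lemma~\ref{lem:thinning}, the short formula
$\varphi_1:=\bigvee_q\dia{\mathcal P_q}\xi_N$ holds only for accepted words. It holds
for every accepted word with infinitely many markers.

For the remaining words, let $\varphi_2$ state that there are $q\in Q$, $1\le p\le N$,
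and $k<l$ such that $\alpha[0,c_k)\in L(\mathfrak I_q)$, $m_t=m_{t+p}$ for all $t\ge k$,
$q\frun{\alpha[c_k,c_l)}q$, and $p$ divides $l-k$. This formula is short, as a pattern
can count blocks modulo $p$. It implies acceptance, because the loop on $q$ can be
repeated forever. Conversely, let $\alpha$ be accepted and let $m_0m_1\cdots$ ultimately
have period $p\le N$. An accepting run is in the same state at infinitely many $c_k$
with $p\mid k$, so $\varphi_2$ holds. By Lemma~\ref{lem:marker},
$\varphi_1\lor\varphi_2$ is equivalent to $\aut$.
\qed
\end{proof}

\section{Removing Tests is Exponential}
\label{sec:tests}

We now turn to the cost of making a formula test-free.

\begin{theorem}
\label{thm:tests}
\begin{enumerate}
\item Every VLDL formula $\varphi$ is equivalent to a test-free formula of size
$2^{|\varphi|^{\bigo(1)}}$.
\item Let there be at least five local actions. For every $n\geq1$ there is an LTL
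formula $\lambda_n$ with $\bigo(n)$ subformulas and length $\bigo(n^2)$ such that every
equivalent test-free VLDL formula has size at least $2^{n/2-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every formula $\varphi$ is equivalent to a BVPA with $2^{|\varphi|^{\bigo(1)}}$
states~\cite{wz,bozzelli07}. Applying Theorem~\ref{thm:main} to it proves the first
statement.

For the second one, name the local actions $0,1,\oplus,\ominus,\#$ and identify each
with the Boolean formula describing it. Using the LTL operators $\nxt$, $\mathbf F$, and
$\mathbf U$, let
\begin{align*}
 \mathit{match}&:=(\oplus\lor\ominus)\land\bigwedge\nolimits_{i=1}^n
   \bigl(\nxt^i1\leftrightarrow\mathbf F(\#\land\nxt^i1)\bigr),\\
 \lambda_n&:=(\neg\mathit{match})\ \mathbf U\ (\mathit{match}\land\oplus).
\end{align*}
An \emph{entry} for $x\in\set{0,1}^n$ is one of the words $\oplus x$ and $\ominus x$. On
a list of entries followed by $\#x0^\omega$, the formula $\lambda_n$ says that the first
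entry for $x$ is $\oplus x$.

Suppose that $\varphi$ is test-free, equivalent to $\lambda_n$, and of size
$s<2^{n/2-1}$. As before, we eliminate the operators $[\baut]$, and we consider types
with respect to the least closed set containing $\varphi$. For a finite word $u$, let
$\rho(u)$ be the set of pairs of guard states that are connected by a run on $u$. This
relation is multiplicative and takes at most $2^{s^2}$ values.

For $f\colon\set{0,1}^n\to\set{\oplus,\ominus,\circ}$, let $u_f$ consist of the letter
$0$ followed by the entries $f(x)x$ for all $x$ with $f(x)\ne\circ$. Let $v_f$ be a
positive power of $u_f$ such that both $\rho(v_f)$ and the action of $v_f$ on types are
idempotent. As $2^{s^2}<(3/2)^{2^n}$, more than $2^{2^n}$ functions $f$ have the same
relation $\rho(v_f)=E$. At some $x$, these functions take all three values. We thus
obtain words $c$, $v_\oplus$, and $v_\ominus$ with the same idempotent relation $E$. The
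word $c$ has no entry for $x$, while the entries for $x$ in $v_\oplus$ and $v_\ominus$
exist and carry the indicated sign.

Let $t_k:=v_\oplus$ for even $k$ and $t_k:=v_\ominus$ for odd $k$. Define
$\beta_0:=\#x0^\omega$ and $\beta_{k+1}:=c\,t_k\,\beta_k$. Then
$\beta_{k+1}\models\lambda_n$ if and only if $k$ is even. We reach a contradiction by
showing that each subformula $\psi$ of $\varphi$ has a threshold $K\geq1$ with the
following property: for every finite word $u$ of local actions, the truth value of
$\psi$ on $u\beta_k$ is the same for all $k\ge K$.

This is clear for atomic propositions and is preserved by Boolean connectives. Let
$\psi=\dia{\baut}\chi$, where $\chi$ has threshold $K$. Let $k,k'\ge K+2$ and
$u\beta_k\models\psi$. Since $\beta_k$ and $\beta_{k'}$ begin with $c$, prefixing them
with another $c$ does not change their types. So $uc\beta_k\models\psi$, and it suffices
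to show $uc\beta_{k'}\models\psi$. Consider a run of $\baut$ witnessing the former.

If it reads a prefix of $uc$, then the same run works, by the choice of $K$. Otherwise it
reads $uwy$, where $w$ is a nonempty product of the words $c$, $v_\oplus$, and
$v_\ominus$, and $y$ is a prefix of $\beta_0$ or of a factor $c\,t_j$ with $j<k$. Every
such product has the relation $E$. So in the first case, the run can be replaced by one
on $uc\beta_{k'}$ that ends at the same place in $\beta_0$. In the second case, write
$c\,t_j=yy'$, so that $y'\beta_j\models\chi$. Let $j':=j$ if $j<K$, and otherwise let
$j'\in\set{K,K+1}$ have the parity of $j$. Then $j'<k'$, $t_{j'}=t_j$, and
$y'\beta_{j'}\models\chi$. Moreover, $uc\beta_{k'}=uw'yy'\beta_{j'}$ with $\rho(w')=E$, so
$\baut$ accepts $uw'y$. Hence $K+2$ is a threshold for $\psi$.
\qed
\end{proof}

Since $\lambda_n$ can be written in VLDL with size $\bigo(n)$ using tests, the first
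statement of the theorem is optimal up to the polynomial in the exponent.

\section{Conclusion}

We have shown that the translation from BVPAs to VLDL has a blowup of exactly
$\Theta(n^2)$, and that polynomial size is possible at linear depth but not below.
Table~\ref{tab:summary} compares our bounds with the earlier ones. The logics
VLTL~\cite{bozzelli14} and CaRet~\cite{alur04b} have exponential translations into BVPAs.
By Theorem~\ref{thm:main}, both therefore translate into VLDL with one exponential, where
two were needed in~\cite{wz}.

\begin{table}
\centering
\caption{The cost of translations into VLDL.}
\label{tab:summary}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Translation & In~\cite{wz} & Here\\
\hline
BVPA to VLDL, size & exponential & $\Theta(n^2)$\\
BVPA to VLDL, length & exponential & polynomial\\
BVPA to VLDL of depth three & exponential & $2^{\Omega(n)}$ is necessary\\
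VLDL to test-free VLDL & doubly exponential & exponential\\
LTL to test-free VLDL & polynomial bound open & $2^{\Omega(n)}$ is necessary\\
\hline
\end{tabular}
\end{table}

Some finer questions remain. We have not determined the optimal exponent in
Theorem~\ref{thm:length}, and we do not know whether polynomial length can be achieved
without tests. We have no upper bound matching Theorem~\ref{thm:depth} at intermediate
depths. Finally, our quadratic lower bound uses that guards are nondeterministic
automata. It does not extend in an obvious way to weak alternating automata, and so does
not decide whether the translation of Kupferman and Vardi~\cite{kv01} is optimal.

\end{document}
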